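\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Num}{\mathrm{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
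\newcommand{\REnd}{\mathbf{R}\mathrm{End}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Numerical Grothendieck groups without smoothness or properness]{Finite generation of the numerical Grothendieck group without smoothness or properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerical Grothendieck group of a smooth proper dg category is known to be finitely generated. Over a perfect field of positive characteristic, we replace both hypotheses by a finiteness condition on topological Hochschild homology in non-positive degrees, and we bound the rank explicitly. In characteristic zero, we weaken smoothness to the existence of a strong generator. Finally, we show that smoothness cannot simply be deleted: over every field there is a proper Calabi--Yau dg algebra whose numerical Grothendieck group has infinite rank.
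\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\cA$ be a dg category over a field $k$. Write $\cD_c(\cA)$ for the category of perfect modules, and $\cD_\fd(\cA)$ for the category of modules whose value at each object has finite dimensional total cohomology. For $P\in\cD_c(\cA)$ and $M\in\cD_\fd(\cA)$, the Euler characteristic $\chi(P,M)$ of $\RHom_\cA(P,M)$ is defined. We set
$$\Num(\cA):=K_0(\cA)/\{x \mid \chi(x,M)=0 \text{ for all } M\in\cD_\fd(\cA)\}\,.$$
If $\cA$ is proper, then $\cD_c(\cA)\subseteq\cD_\fd(\cA)$, so $\Num(\cA)$ surjects onto the quotient of $K_0(\cA)$ by the left kernel of the Euler form. If $\cA$ is also smooth, then $\cD_c(\cA)=\cD_\fd(\cA)$ and $\Num(\cA)$ is the usual {\em numerical Grothendieck group}.

Tabuada \cite{T1} proved that $\Num(\cA)$ is finitely generated and free when $\cA$ is smooth and proper over a finite field. He then extended this to all fields of positive characteristic \cite[Thm.~6.1]{T2}. The case of characteristic zero is due to Tabuada and Van den Bergh \cite[Thm.~1.2]{TV}. These proofs depend on the fact that smooth proper dg categories are dualizable. Our first result needs neither smoothness nor properness. We grade (topological) Hochschild homology homologically.

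\begin{theorem}\label{thm:p}
Let $k$ be a perfect field of characteristic $p>0$, and let $\cA$ be any dg category such that $THH_n(\cA)=0$ for $n\ll0$. Then
\begin{equation}\label{eq:bound}
\rank\Num(\cA)\ \leq\ \sum_{j\geq0}\dim_k THH_{-2j}(\cA)\ \leq\ \sum_{j\geq0}(j+1)\dim_k HH_{-2j}(\cA)\,.
\end{equation}
If either sum is finite, then $\Num(\cA)$ is a finitely generated free abelian group.
\end{theorem}

Nothing is assumed in positive degrees. Over an imperfect field, it suffices that the hypotheses hold over the perfect closure, since base change preserves $\chi$.

\begin{example}\label{ex:finite}
In the following cases $THH(\cA)$ is bounded below and finite dimensional in each degree, so that $\Num(\cA)$ is finitely generated and free.
\begin{itemize}
\item[(i)] $\cA$ is smooth and proper. Here $THH(\cA)$ is a perfect $THH(k)$-module \cite[\S3]{AMN}. Thus Theorem \ref{thm:p} contains the theorems of \cite{T1,T2} quoted above.
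\item[(ii)] $\cA$ is smooth and proper relative to a proper $k$-scheme with arbitrary singularities. Over an affine open $\mathrm{Spec}(R)$ one obtains a perfect module over $THH(R)$, each $THH_n(R)$ is a finitely generated $R$-module, and Zariski descent applies.
\item[(iii)] $\cA$ is built from dg categories with this finiteness property by tensor products, gluing along arbitrary bimodules, passing to semi-orthogonal components, and taking the dg quotient of one by another.
\end{itemize}
\end{example}

\begin{remark}[Sharpness]
In characteristic zero one has $\rank\Num(\cA)\leq\dim_k HH_0(\cA)$; see \S\ref{sec:zero}. In characteristic $p$ the negative degrees are needed. A K3 surface of Picard number $22$ has $\dim HH_0=22$, $\dim HH_{-2}=1$, and a numerical Grothendieck group of rank $24$. Hence both inequalities in \eqref{eq:bound} are equalities in this case.
\end{remark}

In characteristic zero we can go further, with no assumption on Hochschild homology. The notation $\langle G\rangle_n$ is recalled in \S\ref{sec:dg}.

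\begin{theorem}\label{thm:zero}
Let $k$ be a field of characteristic zero.
\begin{itemize}
\item[(i)] Let $\cA$ be a proper dg category with a strong generator, say $\cD_c(\cA)=\langle G\rangle_n$. Then $\Num(\cA)$ is free of rank at most $d^n$, where $d=\sum_i\dim_k\Hom(G,G[i])$.
\item[(ii)] Let $\cA$ be a smooth dg category. Then the quotient of $K_0(\cD_\fd(\cA))$ by the left (or right) kernel of the Euler form is finitely generated and free.
\end{itemize}
\end{theorem}

An infinite disjoint union of points shows that some generation hypothesis is needed in item (i). The natural candidate is the existence of a classical generator, which amounts to asking whether the Euler form of every proper dg {\em algebra} has finite rank. The answer is positive whenever the algebra embeds fully faithfully into a smooth proper dg category. This covers proper schemes in characteristic zero \cite{KL} and finite dimensional dg algebras over a perfect field \cite{Orlov}. Our last result shows that the answer is negative in general, also over finite fields.

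\begin{theorem}\label{thm:counter}
Over every field $k$, there exists a proper dg algebra $A$ such that the Euler form on $K_0(A)$ has infinite rank. Moreover, $A$ can be chosen isomorphic to its $k$-linear dual in the derived category of bimodules. In that case the Euler form is symmetric and $K_0(A)/\mathrm{Ker}(\chi)$ has infinite rank.
\end{theorem}

\begin{remark}[Related work]
The proof of Theorem \ref{thm:p} follows \cite{T1} in using topological periodic cyclic homology. It replaces the K\"unneth formula and the semi-simplicity of numerical motives by the cyclotomic Frobenius. The lattice estimate involved is a variant of the argument behind Mazur's inequality between Newton and Hodge polygons \cite{Mazur}. Theorem \ref{thm:zero} rests on the trace formalism of Shklyarov \cite{Shklyarov}; item (ii) is a short consequence of it and may be known to experts. The idea of gluing two proper dg algebras along an exotic bimodule, used in the last step of the proof of Theorem \ref{thm:counter}, comes from Efimov's counterexamples to generalized Hodge-to-de Rham degeneration \cite{Efimov}.
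\end{remark}

\begin{remark}[What remains open]
We do not know whether Theorem \ref{thm:zero} has an analogue in characteristic $p$. Its proof shows there only that the reductions of the pairings modulo $p$ have finite rank.
\end{remark}

\section{Background on dg categories}\label{sec:dg}

Our general reference is \cite{Keller}. Modules are right modules unless stated otherwise, $\otimes$ means $\otimes_k$, and $(-)^\ast$ is the $k$-linear dual. A dg category is {\em proper} if its complexes of morphisms have finite dimensional total cohomology, and {\em smooth} if its diagonal bimodule is perfect. We regard derived categories as $k$-linear stable $\infty$-categories, and all functors between them are $k$-linear and exact. Colimit-preserving functors $\cD(A)\to\cD(B)$ are the same as $A$-$B$-bimodules \cite{Toen}.

Given an object $G$, let $\langle G\rangle_1$ consist of the summands of finite sums of shifts of $G$. Let $\langle G\rangle_{n+1}$ consist of the summands of extensions of an object of $\langle G\rangle_1$ by an object of $\langle G\rangle_n$. The union of these is the thick subcategory $\thick(G)$, which is equivalent to $\cD_c(\REnd(G))$. We call $G$ a {\em classical generator} if $\thick(G)$ is the whole category, and a {\em strong generator} if some $\langle G\rangle_n$ is.

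For $M\in\cD_\fd(\cA)$, consider the functor
$$g_M\colon\cD_c(\cA)\too\cD_c(k)\,,\qquad P\mapsto P\Lo_\cA M^\ast\simeq\RHom_\cA(P,M)^\ast\,.$$
The Euler characteristic of $g_M(P)$ is $\chi(P,M)$.

\begin{lemma}\label{lem:minor}
Let $\beta\colon\Gamma\times\Gamma'\to\bbZ$ be a bilinear pairing of abelian groups. Suppose that there is a largest integer $r$ for which some $r\times r$ matrix $(\beta(x_i,y_j))$ is non-singular. Then the quotient of $\Gamma$ by the left kernel of $\beta$ is free of rank $r$.
\end{lemma}
\begin{proof}
Fix such a matrix. The image of the map $\Gamma\to\bbZ^r$, $x\mapsto(\beta(x,y_j))_j$, is free of rank $r$. If $x$ is in its kernel and $\beta(x,y)\neq0$, then adjoining $x$ and $y$ gives a non-singular matrix of size $r+1$. So the kernel of this map is the left kernel of $\beta$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $\Lambda$ be a dg algebra and $e\in\Lambda$ a closed idempotent of degree zero such that $\Lambda e\Lo_{e\Lambda e}e\Lambda\to\Lambda e\Lambda$ is a quasi-isomorphism. Put $\overline\Lambda:=\Lambda/\Lambda e\Lambda$ and $\pi:=-\Lo_\Lambda\overline\Lambda$. If $M,G\in\cD_c(\Lambda)$ and $\pi M\in\thick(\pi G)$, then $M\in\thick(G\oplus e\Lambda)$.
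\end{lemma}
\begin{proof}
For each module $M'$ there is a triangle $M'e\Lo_{e\Lambda e}e\Lambda\to M'\to M'\Lo_\Lambda\overline\Lambda$. Its first term lies in the localizing subcategory generated by $e\Lambda$, and its last term is right orthogonal to that subcategory. Hence the morphisms from $M$ to $M'$ in the corresponding Verdier quotient of $\cD(\Lambda)$ are $\Hom_{\overline\Lambda}(\pi M,\pi M')$. By Neeman's theorem \cite[Thm.~2.1]{Neeman}, $\cD_c(\Lambda)/\thick(e\Lambda)$ embeds fully faithfully into this quotient. So, in $\cD_c(\Lambda)/\thick(e\Lambda)$, the object $M$ is a retract of an iterated extension of shifts of $G$. The thick subcategories of this last category correspond to those of $\cD_c(\Lambda)$ containing $e\Lambda$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:p}}

\subsection*{Topological periodic cyclic homology}
Let $W:=W(k)$, and let $\sigma$ be its Frobenius automorphism. The spectrum $THH(\cA)$ is a $THH(k)$-module in cyclotomic spectra, functorially in $\cD_c(\cA)$; see \cite[\S3]{AMN}. Put $TC^-:=THH^{hS^1}$ and $TP:=THH^{tS^1}$. We use the following known facts.
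\begin{itemize}
\item[(a)] There is a cofiber sequence of $TC^-(k)$-modules \cite[Cor.~I.4.3]{NS}
$$TC^-(\cA)\stackrel{\can}{\too}TP(\cA)\too\Sigma^2\,THH(\cA)_{hS^1}\,.$$
\item[(b)] When $THH(\cA)$ is bounded below, the cyclotomic structure gives a natural map $\varphi\colon TC^-(\cA)\to TP(\cA)$ \cite[Lem.~II.4.2]{NS}. No completion of the target is needed: the homotopy groups of $THH(\cA)$ are killed by $p$, so $TP(\cA)$ is $p$-complete by (a).
\item[(c)] We have $TC^-_\ast(k)=W[u,v]/(uv-p)$ and $TP_\ast(k)=W[v^{\pm1}]$, with $u$ of degree $2$ and $v$ of degree $-2$. For $w\in W$ we have $\can(wu)=pwv^{-1}$ and $\varphi(wu)=\sigma(w)v^{-1}$ \cite[Props.~6.2 and 6.3]{BMS}.
\item[(d)] We have $THH_\ast(k)=k[u]$ and $THH(\cA)\otimes_{THH(k)}k\simeq HH(\cA)$; see \cite[\S3]{AMN}. This gives a cofiber sequence $\Sigma^2THH(\cA)\to THH(\cA)\to HH(\cA)$.
\end{itemize}

\subsection*{The lattice estimate}
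By (d), $\dim THH_n(\cA)\leq\dim THH_{n-2}(\cA)+\dim HH_n(\cA)$. As $THH(\cA)$ is bounded below, it follows that $\dim THH_{-2i}(\cA)\leq\sum_{j\geq i}\dim HH_{-2j}(\cA)$. Summing over $i\geq0$ gives the second inequality in \eqref{eq:bound}.

Let $h:=\sum_{j\geq0}\dim_kTHH_{-2j}(\cA)$, which we may assume to be finite. Take $P_1,\dots,P_r\in\cD_c(\cA)$ and $M_1,\dots,M_r\in\cD_\fd(\cA)$ such that the matrix $(\chi(P_i,M_j))$ is non-singular. By Lemma \ref{lem:minor}, it is enough to prove that $r\leq h$.

The functors $g_{M_1},\dots,g_{M_r}$ induce maps $TC^-_\ast(\cA)\to TC^-_\ast(k)^r$ and $TP_\ast(\cA)\to TP_\ast(k)^r$, both denoted by $g$. They are linear over the coefficient rings and commute with $\can$ and $\varphi$. Consider the $W$-modules
$$L':=g\big(v\cdot\can(TC^-_2(\cA))\big)\ \subseteq\ L:=g\big(TP_0(\cA)\big)\ \subseteq\ W^r\,.$$
We establish three properties of them.

First, $L$ has finite colength in $W^r$. Indeed, the functor $\cD_c(k)\to\cD_c(\cA)$, $k\mapsto P_i$, sends $1\in TP_0(k)$ to a class in $TP_0(\cA)$. By additivity, $g$ maps this class to $(\chi(P_i,M_j))_j$. These $r$ vectors are linearly independent, since $W$ has characteristic zero.

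Second, $\length_W(L/L')\leq h$. Indeed, multiplication by $v$ is an isomorphism $TP_2(\cA)\to TP_0(\cA)$. Hence $L/L'$ is a quotient of the cokernel of $\can\colon TC^-_2(\cA)\to TP_2(\cA)$. By (a), this cokernel embeds into $\pi_0(THH(\cA)_{hS^1})$. The homotopy orbit spectral sequence gives a finite filtration of the latter $W$-module whose graded pieces are subquotients of the $k$-vector spaces $THH_{-2j}(\cA)$, $j\geq0$.

Third, $\sigma(L')\subseteq pL$. Indeed, let $x\in TC^-_2(\cA)$, and write $g(x)=wu$ with $w\in W^r$. By (c), the corresponding element of $L'$ is $pw$, while $\sigma(w)=g(v\cdot\varphi(x))$ belongs to $L$.

Since $\sigma$ is a semi-linear bijection of $W^r$, it preserves colengths. Therefore
$$\length(W^r/L)+h\ \geq\ \length(W^r/L')\ =\ \length(W^r/\sigma L')\ \geq\ \length(W^r/pL)\,.$$
The right-hand side equals $\length(W^r/L)+r$, so $r\leq h$. \qed

\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}

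Let $\ch\colon K_0(\cA)\to HH_0(\cA)$ be the Chern character. For $M\in\cD_\fd(\cA)$, let $\tau_M\colon HH_\ast(\cA)\to HH_\ast(k)=k$ be the map induced by $g_M$. By naturality, $\tau_M(\ch(P))=\chi(P,M)$ in $k$; compare \cite{Shklyarov}. As $k$ has characteristic zero, a non-singular matrix $(\chi(P_i,M_j))$ forces the classes $\ch(P_i)$ to be linearly independent.

(i) By Lemma \ref{lem:minor}, it suffices to place all classes $\ch(P)$ in one subspace of dimension at most $d^n$. We may replace $\cA$ by $A:=\REnd(G)$ and assume $d>0$. Define a bimodule $\Omega$ by the triangle $A\otimes A\to A\stackrel{\gamma}{\to}\Omega$, and write $\Omega^i$ for its $i$-th derived tensor power over $A$. As a left module, $\Omega\simeq A\otimes(A/k)[1]$. Thus the cohomology of $\Omega^i$ has dimension $d(d-1)^i$.

Let $\Theta$ be the fiber of the composite $A\to\Omega\to\cdots\to\Omega^n$ of the maps $\Omega^i\Lo_A\gamma$. It is an iterated extension of the bimodules $\Omega^i\otimes A$ with $0\leq i<n$. Since $HH(A;\Omega^i\otimes A)\simeq\Omega^i$, we get
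$$\dim_kHH_0(A;\Theta)\leq\sum_{i<n}d(d-1)^i\leq d^n\,.$$

For every module $M$, the map $M\otimes A\to M$ is surjective on cohomology, so $M\to M\Lo_A\Omega$ is zero on cohomology. The ghost lemma \cite[Lem.~4.11]{Rouquier} says that a composite of $n$ maps which are zero on cohomology vanishes if its source lies in $\langle A\rangle_n$. Hence, for every $P\in\cD_c(A)$, the map $P\to P\Lo_A\Omega^n$ is zero, and $\id_P$ lifts to a map $P\to P\Lo_A\Theta$.

Put $P^\vee:=\RHom_A(P,A)$. For every bimodule $X$, the evaluation $P^\vee\otimes P\to A$ induces a trace map
$$\Hom(P,P\Lo_AX)=H^0(P\Lo_AX\Lo_AP^\vee)\too HH_0(A;X)\,.$$
It is natural in $X$, and for $X=A$ it sends $\id_P$ to $\ch(P)$. So $\ch(P)$ lies in the image of $HH_0(A;\Theta)\to HH_0(A)$, which proves item (i).

(ii) Let $\cA^!$ be the bimodule dual of the diagonal. It is perfect because $\cA$ is smooth. For $M,M'\in\cD_\fd(\cA)$, the complex $\RHom_\cA(M,M')$ is the derived tensor product of $\cA^!$ with $M^\ast\otimes M'$ over $\cA\otimes\cA^\op$. By the K\"unneth formula for Hochschild homology, $\ch(\cA^!)$ is a finite sum $\sum_{i=1}^ma_i\otimes b_i$, with $a_i\in HH_\ast(\cA)$ and $b_i\in HH_\ast(\cA^\op)$. By naturality,
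$$\chi(M,M')=\sum_{i=1}^m\tau_M(a_i)\,\tau_{(M')^\ast}(b_i)\quad\text{in }k\,.$$
Hence every matrix of values of $\chi$ has rank at most $m$, and Lemma \ref{lem:minor} applies. \qed

\section{Proof of Theorem \ref{thm:counter}}

Given a left module $T$ with finite dimensional cohomology over a dg algebra $B$, we write $\langle-,T\rangle\colon K_0(B)\to\bbZ$ for the Euler characteristic of $-\Lo_BT$. Let $I$ be the set of closed points of $\bbP^1=\bbP^1_k$.

The proof combines two propositions, which are proved below. The first says that the pairing defined by a bimodule is not determined by its two module structures. This produces a pairing of infinite rank on an infinite free product. The second transfers classes from that free product to a proper dg algebra.

\begin{proposition}\label{prop:two}
There exist a proper dg algebra $B$, a class $\xi\in K_0(B)$, and left $B\otimes B$-modules $T^0,T^1$ with finite dimensional cohomology, such that:
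\begin{itemize}
\item[(i)] $T^0$ and $T^1$ have equivalent images in $\cD(B^\op)\times_{\cD(k)}\cD(B^\op)$ under restriction to the two tensor factors;
\item[(ii)] $\langle\xi\boxtimes\xi,T^0\rangle=0$ and $\langle\xi\boxtimes\xi,T^1\rangle=1$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:cover}
Let $B$ be a proper dg algebra, $B'$ any dg algebra, and $\iota_y\colon B\to B'$, $y\in I$, any family of morphisms. Then there exist a proper dg algebra $S$, a functor $F\colon\cD_c(S)\to\cD_c(B')$, and an infinite subset $J\subseteq I$, such that $(P\Lo_{B,\iota_y}B')^{\oplus\deg y}$ lies in the essential image of $F$ for all $y\in J$ and $P\in\cD_c(B)$.
\end{proposition}

We first deduce the theorem. Take $B$, $\xi$, $T^0$, $T^1$ from Proposition \ref{prop:two}. Let $B'$ be the homotopy coproduct of $I$ copies of the dg algebra $B$, with inclusions $\iota_y$. A left $B'$-module structure on an object $M$ of a derived category is a morphism $B'\to\REnd(M)$ \cite[\S4.7.1]{HA}, that is, an $I$-indexed family of left $B$-module structures on $M$. Applying this in each tensor factor, we see that a left $B'\otimes B'$-module amounts to the following data:
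\begin{itemize}
\item a complex, with two families $(\rho_y)_{y\in I}$ and $(\rho'_z)_{z\in I}$ of left $B$-module structures;
\item for each pair $(y,z)$, a left $B\otimes B$-module together with an equivalence between its image in $\cD(B^\op)\times_{\cD(k)}\cD(B^\op)$ and $(\rho_y,\rho'_z)$.
\end{itemize}
Take the constant families given by Proposition \ref{prop:two}(i), and choose $T^1$ if $y=z$ and $T^0$ otherwise. The resulting left $B'\otimes B'$-module $T$ has finite dimensional cohomology, and $\langle\iota_{y\ast}\xi\boxtimes\iota_{z\ast}\xi,T\rangle=\delta_{yz}$.

Now take $S$, $F$, $J$ from Proposition \ref{prop:cover}. For $y\in J$, choose $x_y\in K_0(S)$ with $F(x_y)=\deg(y)\,\iota_{y\ast}\xi$. The left $S\otimes S$-module $M:=(F(S)\otimes F(S))\Lo_{B'\otimes B'}T$ has finite dimensional cohomology, because $F(S)$ is perfect over $B'$. Moreover $\langle x_y\boxtimes x_z,M\rangle=\deg(y)^2\delta_{yz}$. Regard $M$ as an $S$-$S^\op$-bimodule, and form the proper dg algebra
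$$A_0:=\begin{pmatrix}S&M\\0&S^\op\end{pmatrix}.$$
Let $i_1$ and $i_2$ be the induction functors from its two diagonal entries. For $P,P'\in\cD_c(S)$ we have
$$\RHom(i_2(P')^\vee,i_1P)\simeq(P\otimes P')\Lo_{S\otimes S}M\,,\qquad\RHom(i_1P,i_2(P')^\vee)=0\,.$$
Hence $\chi(i_2x_z^\vee,i_1x_y)=\deg(y)^2\delta_{yz}$ and $\chi(i_1x_y,i_2x_z^\vee)=0$ for $y,z\in J$. In particular, the Euler form of $A_0$ has infinite rank.

Finally, let $A:=A_0\oplus A_0^\ast$ be the trivial square-zero extension. It is proper, and the trace $(a,\lambda)\mapsto\lambda(1)$ induces a quasi-isomorphism of bimodules $A\to A^\ast$. Thus its Euler form is symmetric. For $P,P'\in\cD_c(A_0)$ we have
$$\RHom_A(P\Lo_{A_0}A,P'\Lo_{A_0}A)\simeq\RHom_{A_0}(P,P')\oplus\RHom_{A_0}(P',P)^\ast\,.$$
So the infinite matrix $(\deg(y)^2\delta_{yz})$ also occurs in the Euler form of $A$. \qed

\subsection*{Proof of Proposition \ref{prop:two}}
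Let $R:=k[t,a]/(a^2-t^2a)$. Its spectrum is the reduced union of the two affine lines $\{a=0\}$ and $\{a=t^2\}$, which meet at the origin. Let $G:=(R\stackrel{t}{\to}R)$ be the Koszul resolution of $R/t$, and let $B$ be its dg endomorphism algebra. Then $B$ is proper. The functor $-\Lo_BG$ identifies $\cD_c(B)$ with $\thick(G)$, the category of perfect complexes supported at the origin.

The element $\theta:=t^2+(t-1)a$ restricts to $t^2$ on the first line and to $t^3$ on the second. It is therefore a non-zero-divisor vanishing only at the origin. Put
$$\xi:=[R/\theta]-2[R/t]\in K_0(B)\,.$$

Write $R\otimes R=k[t,s,a,b]/(a^2-t^2a,\,b^2-s^2b)$. We define two $R\otimes R$-module structures on $k[t,s]^3$. In the module $Z^1$, let $a$ and $b$ act by $t^2E_{11}$ and $s^2E_{11}$, where $E_{11}$ is the first matrix unit. In the module $Z^0$, let them act by
$$a=\begin{pmatrix}t\\s\\0\end{pmatrix}\begin{pmatrix}t&0&s\end{pmatrix},\qquad b=\begin{pmatrix}s\\0\\-t\end{pmatrix}\begin{pmatrix}s&-t&0\end{pmatrix}.$$
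Multiplying rows by columns gives $a^2=t^2a$, $b^2=s^2b$ and $ab=ba=0$, so $Z^0$ is well defined. In both modules we have
\begin{equation}\label{eq:axes}
a|_{s=0}=t^2E_{11}\,,\qquad b|_{t=0}=s^2E_{11}\,.
\end{equation}
Set $T^i:=(G\otimes G)\otimes_{R\otimes R}Z^i$. This is a left $B\otimes B$-module, and as a complex it is the Koszul complex of $(t,s)$ on $Z^i$. Its cohomology is $k^3$.

The projection $T^i\to G\otimes_R(Z^i/sZ^i)$ is a quasi-isomorphism which is linear over the first copy of $B$. Likewise, $T^i\to(Z^i/tZ^i)\otimes_RG$ is a quasi-isomorphism which is linear over the second copy. Both are compatible with the projections to $Z^i/(t,s)Z^i=k^3$. So the image of $T^i$ in the fiber product is represented by the diagram
$$G\otimes_R(Z^i/sZ^i)\stackrel{\simeq}{\too}k^3\stackrel{\simeq}{\longleftarrow}(Z^i/tZ^i)\otimes_RG\,.$$
By \eqref{eq:axes}, this diagram does not depend on $i$. This proves item (i).

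For $f,f'\in\{t,\theta\}$, the integer $\langle[R/f]\boxtimes[R/f'],T^i\rangle$ is the Euler characteristic of the Koszul complex of $(f\otimes1,1\otimes f')$ on $Z^i$. This Euler characteristic is additive on finitely generated $R\otimes R$-modules, and it vanishes on those of dimension less than $2$ \cite[Ch.~IV.A]{Serre}. It is therefore a sum over the four planes of $\mathrm{Spec}(R\otimes R)$. A plane on which $f=t^m$ and $f'=s^{m'}$ contributes $mm'$ times the generic rank of $Z^i$ along it.

The order of $\theta$ minus twice the order of $t$ is $0$ on the first line and $1$ on the second. Hence $\langle\xi\boxtimes\xi,T^i\rangle$ is the generic rank of $Z^i$ along $\{a=t^2,\,b=s^2\}$. This is the rank of the matrix $ab$, which equals $i$. \qed

\subsection*{Proof of Proposition \ref{prop:cover}}
Fix a prime $\ell$ invertible in $k$, and let $\phi\colon\bbP^1\to\bbP^1$ be the $\ell$-th power map. Let $Y_n:=\phi^{-n}(1)$ be the divisor of $\ell^n$-th roots of unity, and put $J:=\bigcup_nY_n$. The sequences $0\to\cO\to\cO(Y_n)\to\cO_{Y_n}\to0$ give maps $\cO_{Y_n}[-1]\to\cO$. Define $\cL$ by the triangle
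$$\cW:=\bigoplus_{n\geq0}\cO_{Y_n}[-1]\too\cO\too\cL\,.$$
For $y\in I$, let $\cO_y$ denote the skyscraper sheaf with stalk $k(y)$. If $y\in Y_n$, the map $\cO\to\cO(Y_n)$ vanishes at $y$, and $\cO\to\cL$ factors through it. Hence
\begin{equation}\label{eq:null}
\text{the map }\ \cO_y\too\cO_y\Lo\cL\ \text{ is zero for every } y\in J\,.
\end{equation}

\smallskip\noindent{\em Step 1: the infinite sum $\cW$ is a tensor product over a proper dg algebra.}
Let $\cG:=\cO\oplus\cO(1)$, $C:=\mathrm{End}(\cG)$ and $C_2:=C\otimes C$. We identify $\cD(\bbP^1)=\cD(C)$ and $\cD(\bbP^1\times\bbP^1)=\cD(C_2)$. Consider the derived functors
$$\cD(\bbP^1)\xrightarrow{\ \cO_{Y_0}[-1]\boxtimes-\ }\cD(\bbP^1\times\bbP^1)\xrightarrow{\ (\phi\times\id)^\ast\ }\cD(\bbP^1\times\bbP^1)\xrightarrow{\ \Delta^\ast\ }\cD(\bbP^1)\,,$$
where $\Delta$ is the diagonal. Let $U$, $Q$, $V$ be cofibrant bimodules representing them, in this order. They have finite dimensional cohomology, because the functors preserve perfect complexes. Since $(\phi^n)^\ast\cO_{Y_0}=\cO_{Y_n}$, the bimodule $U\otimes_{C_2}Q^{\otimes_{C_2}n}\otimes_{C_2}V$ represents $-\Lo\cO_{Y_n}[-1]$.

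Let $E:=C_2\oplus Q[-1]$ be the trivial square-zero extension, which is a proper dg algebra. Let it act on $U$ and $V$ through $E\to C_2$. We compute $U\Lo_EV$ by the normalized bar complex relative to $C_2$. The bar differential vanishes, since $Q[-1]$ has square zero and acts by zero. Therefore
$$U\Lo_EV\simeq\bigoplus_{n\geq0}U\otimes_{C_2}Q^{\otimes_{C_2}n}\otimes_{C_2}V\,,$$
and this $C$-bimodule represents $-\Lo\cW$.

\smallskip\noindent{\em Step 2: the dg algebra $S$.}
Replace $U$ by a cofibrant $C$-$E$-bimodule and $V$ by a cofibrant $E$-$C$-bimodule. Then $U\otimes_EV$ is a cofibrant $C$-bimodule, so $\cW\to\cO$ is represented by a bimodule map $U\otimes_EV\to C$. Factor it as an injection $\mu\colon U\otimes_EV\to H$ followed by a quasi-isomorphism $H\to C$. The bimodule $\coker\mu$ represents $-\Lo\cL$. Using $\mu$ as a multiplication, form the dg algebras
$$\Lambda:=\begin{pmatrix}C&U&H\otimes B\\0&E&V\otimes B\\0&0&C\otimes B\end{pmatrix},\qquad\overline\Lambda:=\Lambda/\Lambda e_2\Lambda=\begin{pmatrix}C&(\coker\mu)\otimes B\\0&C\otimes B\end{pmatrix},$$
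where $e_1,e_2,e_3$ are the diagonal idempotents of $\Lambda$. The dg algebra $\Lambda$ is proper. Since $\mu$ is injective and $U$ is cofibrant over $E$, Lemma \ref{lem:loc} applies to $e_2$. As there, we write $\pi=-\Lo_\Lambda\overline\Lambda$.

A $\overline\Lambda$-module consists of a complex $Y\in\cD(\bbP^1)$, a complex $X'$ of $\cO\otimes B$-modules with quasi-coherent cohomology, and a map $Y\Lo\cL\otimes B\to X'$. Passing to the fiber of this map, we describe the objects of $\cD(\overline\Lambda)$ as triples
$$(X,Y,\alpha)\,,\qquad\alpha\colon X\too Y\Lo\cL\otimes B\,.$$
There is an exact functor $\Psi\colon\cD(\bbP^1)\to\cD(\overline\Lambda)$, $Y\mapsto(Y\otimes B,Y,\alpha)$, where $\alpha$ is induced by $\cO\to\cL$. The unit class in $H^0(H\otimes B)=H^0(C\otimes B)$ defines a map $e_3\Lambda\to e_1\Lambda$. Its cone $\widetilde G$ satisfies $\pi\widetilde G\simeq\Psi(\cG)$. Put
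$$S:=\REnd_\Lambda(\widetilde G\oplus e_2\Lambda)\,.$$
This dg algebra is proper. We have $\cD_c(S)=\thick(\widetilde G\oplus e_2\Lambda)$, and $\pi$ restricts to a functor $\cD_c(S)\to\thick(\Psi\cG)$.

Let $y\in J$ and $P\in\cD_c(B)$. Since $\cO_y\in\thick(\cG)$, we have $\Psi(\cO_y)\in\thick(\Psi\cG)$. By \eqref{eq:null},
$$\Psi(\cO_y)\simeq(\cO_y\otimes B,0,0)\oplus(0,\cO_y,0)\,.$$
Hence $(\cO_y\otimes P,0,0)$ belongs to $\thick(\Psi\cG)$. This triple is the image under $\pi$ of the perfect $\Lambda$-module induced from the $C\otimes B$-module $\cO_y\otimes P[1]$. By Lemma \ref{lem:loc}, that $\Lambda$-module lies in $\cD_c(S)$. Thus
\begin{equation}\label{eq:hit}
(\cO_y\otimes P,0,0)\ \text{ lies in the essential image of }\ \pi\colon\cD_c(S)\to\thick(\Psi\cG)\,.
\end{equation}

\smallskip\noindent{\em Step 3: the functor $F$.}
Let $\cK$ be the sheaf of rational functions on $\bbP^1$. Write $\cK/\cO=\bigoplus_{y\in I}\cI_y$, with $\cI_y$ supported at $y$. For a complex $X$ on $\bbP^1$, put $X_\eta:=\RG(X\Lo\cK)$ and $\Pi_y(X):=\RG(X\Lo\cI_y)$. There is a natural fiber sequence
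\begin{equation}\label{eq:cousin}
\RG(X)\too X_\eta\too\bigoplus_{y\in I}\Pi_y(X)\,.
\end{equation}
Since $\cW\Lo\cK=0$, every triple $(X,Y,\alpha)$ gives a map $\alpha_\eta\colon X_\eta\to Y_\eta\otimes B$. This map is invertible for $\Psi\cG$, hence for every object of $\thick(\Psi\cG)$. For such an object, consider the natural map of complexes
$$Y_\eta\too Y_\eta\otimes B\xrightarrow{\ \alpha_\eta^{-1}\ }X_\eta\too\bigoplus_{y\in I}\Pi_y(X)\too\bigoplus_{y\in I}\Pi_y(X)\Lo_{B,\iota_y}B'\,,$$
whose first and last arrows are given by the units of $B$ and $B'$. The target is a $B'$-module, so the map extends $B'$-linearly to $Y_\eta\otimes B'$. We obtain an exact functor $F'\colon\thick(\Psi\cG)\to\cD(B')$ by setting
$$F'(X,Y,\alpha):=\mathrm{fiber}\Big(Y_\eta\otimes B'\too\bigoplus_{y\in I}\Pi_y(X)\Lo_{B,\iota_y}B'\Big)\,.$$

For the object $\Psi\cG$, we have $\Pi_y(\cG\otimes B)\Lo_{B,\iota_y}B'\simeq\Pi_y(\cG)\otimes B'$, whatever $\iota_y$ is. The map above is then the second map of \eqref{eq:cousin} for $\cG$, tensored with $B'$. Hence $F'(\Psi\cG)\simeq\RG(\cG)\otimes B'$. This module is perfect, so $F'$ takes values in $\cD_c(B')$.

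For the object $(\cO_y\otimes P,0,0)$, we have $\Pi_z(\cO_y\otimes P)=0$ when $z\neq y$, and $\Pi_y(\cO_y\otimes P)\simeq k(y)\otimes P[1]$ by \eqref{eq:cousin}. Hence
$$F'(\cO_y\otimes P,0,0)\simeq k(y)\otimes(P\Lo_{B,\iota_y}B')\simeq(P\Lo_{B,\iota_y}B')^{\oplus\deg y}\,.$$
In view of \eqref{eq:hit}, the functor $F:=F'\circ\pi$ has the required property. \qed

\end{document}
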